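\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Linear extensions and digit expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the Chan--Pak bound on the size of a
poset with a given relative number of linear extensions. Expansions in base
$20$ take the place of analytic estimates for continued fractions. The same
proof gives the sharper error term conjectured by Chan and Pak.
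\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
A rational number can be written as a continued fraction, or as a ratio of two
strings of digits. Inverse problems in enumeration have favored the first
description, because small changes to a poset or a graph imitate the steps of
the Euclidean algorithm \cite{KS21,CP24b,CKP25}. The price is that one must
control the partial quotients, and this takes serious number theory. In this
paper we show that posets can also imitate positional notation, where the digits
are bounded from the start.

\subsection{Linear extensions}
Write $e(P)$ for the number of linear extensions of a finite poset~$P$; see
Section~\ref{s:def} for definitions and \cite{CP25} for background. How small
can $P$ be if $e(P)=n$? Tenner \cite{Ten09} showed that $O(\sqrt n)$ elements
suffice, and Kravitz and Sah \cite{KS21} lowered this to
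$O(\log n\,\log\log n)$. They also reduced the bound $O(\log n)$ to Zaremba's
conjecture for prime denominators, whose proof was recently given by Shkredov
\cite{Shk26}.

\subsection{Relative version}
Our subject is the same question for the \defn{relative number of linear
extensions}
\[
\rho(P,x)\,:=\,\frac{e(P)}{e(P-x)}\,,\qquad x\in P.
\]
For integers $d>c\ge1$, let $\nu(c,d)$ be the least size of a poset $P$ that has
an element $x$ with $\rho(P,x)=d/c$. We give a new proof of the following
theorem, and the proof also settles the conjecture that accompanies it.

\begin{thm}[{\rm Chan--Pak \cite[Thm~1.8]{CP24b}}]\label{t:CP}
If $d\ge 3c$, then $\nu(c,d)\le \frac dc+O(\log d\,\log\log d)$.
\end{thm}

\begin{conj}[{\rm \cite[Eq.~(1.7)]{CP24b}}]\label{conj:CP}
The error term in Theorem~\ref{t:CP} can be replaced by $O(\log d)$.
\end{conj}

Chan and Pak split $d/c$ into two random summands, realize each summand by a
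poset built from its continued fraction, and join the two posets by a
\emph{flip-flop} construction. The size bound comes from Rukavishnikova's law of
large numbers for sums of partial quotients \cite{Ruk11}. Ghodsi \cite{Gho26}
modified the joining step, and so extended Theorem~\ref{t:CP} to
$d\ge(1+\varepsilon)c$ for fixed $\varepsilon>0$. His proof rests on the same
theorem of Rukavishnikova, and it leaves Conjecture~\ref{conj:CP} open.

\subsection{Main result}
We prove one bound for all ratios.

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that, for all integers $d>c\ge1$,
\[
\nu(c,d)\,\le\,\max\Big\{\frac dc\,,\,\frac d{d-c}\Big\}\,+\,C\log d .
\]
\end{thm}

For $d\ge2c$ the maximum equals $d/c$, so Theorem~\ref{t:CP} and
Conjecture~\ref{conj:CP} both follow. For $d\ge(1+\varepsilon)c$ we have
$d/(d-c)\le1+1/\varepsilon$, so Ghodsi's extension follows as well.
Neither term of the maximum can be omitted:

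\begin{prop}\label{p:lower}
For all integers $d>c\ge1$, we have
$\nu(c,d)\ge\max\big\{\frac dc,\frac d{d-c}\big\}$.
\end{prop}

The bound $d/c$ here is from \cite[Prop.~8.8]{CP24a}. The second bound gives
$\nu(c,c+1)\ge c+1$. Thus Theorem~\ref{t:CP} is false without a hypothesis on
$d/c$, which answers a question in \cite[\S1.5]{CP24b}.

\subsection{From digits to linear extensions}
The proof of Theorem~\ref{t:main} is an explicit construction and uses no
outside results. Let $p=1/\rho(P,x)$ be the probability that a maximal element
$x$ comes last in a random linear extension. By adding six elements we replace
$p$ with $(6+p)/20$ or with $(13+p)/20$, as we choose. Repeating this, we encode
any integer whose digits in base $20$ are zeros and ones. Every positive integer
is a sum of nineteen such integers, and one more step forms two such sums and
takes their ratio. This gives all rational $p$ close to $\frac12$.

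For other $p$ we run the Euclidean algorithm. A large partial quotient, other
than the first, can arise only after the algorithm passes close to $\frac12$.
At that moment we switch to digits, so the partial quotients never have to be
estimated.

\subsection{Paper structure}
Section~\ref{s:def} fixes the notation. Section~\ref{s:rec} contains the
construction near $p=\frac12$. Theorem~\ref{t:main} and
Proposition~\ref{p:lower} are proved in Section~\ref{s:proofs}, independently of
each other. Related work and open problems are discussed in
Section~\ref{s:finrem}.

\section{Basic definitions and notation}\label{s:def}

\subsection{Posets}
A \defn{linear extension} of a finite poset $P$ is a listing of its elements in
which $u$ precedes $v$ whenever $u\prec v$. Random linear extensions are always
uniform. We write $P-x$ for the subposet induced on the elements other than $x$,
and $C_n$ for the $n$-element chain. Let
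\[
\pi(P,x)\,:=\,\frac{e(P-x)}{e(P)}\,=\,\frac1{\rho(P,x)}\,.
\]
This is the probability that $x$ comes last if $x$ is maximal, and that $x$
comes first if $x$ is minimal.

The \defn{parallel sum} $P\oplus Q$ is the disjoint union of $P$ and $Q$, with no
relations between them. Its linear extensions are the shuffles of a linear
extension of $P$ with one of~$Q$. Hence, for $x$ maximal or minimal in~$P$,
\begin{equation}\label{eq:parallel}
\pi(P\oplus Q,x)\,=\,\frac{|P|}{|P|+|Q|}\;\pi(P,x).
\end{equation}

\subsection{Forks}
A \defn{fork} is a poset $P$ with exactly two maximal elements $x$ and $y$. In a
fork we have $e(P)=e(P-x)+e(P-y)$. For positive integers $a$ and $b$, let
$\kappa(a,b)$ be the least size of a fork with
\[
e(P-x):e(P-y)\,=\,a:b,\qquad\text{that is,}\qquad \pi(P,x)=\frac a{a+b}\,.
\]
Clearly $\kappa(a,b)=\kappa(b,a)$ and $\nu(c,d)\le\kappa(c,d-c)$.

\section{Recursive constructions}\label{s:rec}

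\subsection{Matched sums}
Let $U$ and $V$ be disjoint posets, and let $M$ be a matching between some
maximal elements of $U$ and some minimal elements of $V$. The \defn{matched sum}
$U\bowtie_M V$ keeps the orders of $U$ and $V$, and has $u\prec v$ for all
$u\in U$ and $v\in V$ with $(u,v)\notin M$. This relation is transitive, since
only cover relations were left out.

\begin{lemma}\label{l:sum}
We have
\[
e(U\bowtie_M V)\,=\,e(U)\,e(V)\,+\sum_{(u,v)\in M}e(U-u)\,e(V-v).
\]
\end{lemma}

\begin{proof}
The first term counts the linear extensions in which all of $U$ precedes all of
$V$. In any other, some $v\in V$ precedes some $u\in U$, so $(u,v)\in M$. Since
$v$ is above all of $U-u$ and $u$ is below all of $V-v$, the listing consists of
a linear extension of $U-u$, then $v$, then $u$, then a linear extension of
$V-v$. Every listing of this form is a linear extension, and it determines the
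pair $(u,v)$.
\end{proof}

\begin{rem}
When $M$ is a single pair, this is the direct sum operation of Kravitz and Sah
\cite[\S2]{KS21}. The point of using many pairs is that their contributions add
up, with no cross terms.
\end{rem}

\subsection{Two brooms}
For $i\ge1$, the \defn{broom} $B_i$ consists of $i$ pairwise incomparable
elements placed below a chain of $i$ elements. We apply Lemma~\ref{l:sum} to a
parallel sum of two brooms.

\begin{lemma}\label{l:brooms}
Let $V=B\oplus B'$ with $B\cong B_i$ and $B'\cong B_j$, and let $z$ be the top
of~$B$. Let $W=U\bowtie_M V$, and put
\[
\alpha\,:=\,i+\sum_{u\text{ matched into }B}\pi(U,u),\qquad
\beta\,:=\,j+\sum_{u\text{ matched into }B'}\pi(U,u).
\]
Then $W$ is a fork, $z$ is maximal in $W$, and
\[
\pi(W,z)\,=\,\frac1{2i+2j-1}\Big(2i-\frac{\alpha}{\alpha+\beta}\Big).
\]
\end{lemma}

\begin{proof}
The tops of the two brooms lie above all of $U$, so they are the only maximal
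elements of~$W$. Give each minimal element $v$ of $V$ the weight
$w_v:=1+\pi(U,u)$ if $(u,v)\in M$, and $w_v:=1$ if $v$ is unmatched. The weights
add up to $\alpha$ on $B$ and to $\beta$ on~$B'$. The posets $V$ and $V-z$ have
the same minimal elements. Sorting their linear extensions by the first element,
we get from Lemma~\ref{l:sum} that
\[
e(W)=e(U)\sum_v w_v\,e(V-v),\qquad e(W-z)=e(U)\sum_v w_v\,e(V-v-z).
\]
Let $n=2i+2j$. By \eqref{eq:parallel} and symmetry, $\pi(V,v)=2/n$ for every
minimal $v$, so $e(V-v)$ does not depend on~$v$. Therefore $\pi(W,z)$ is the
average of $\pi(V-v,z)$ with weights~$w_v$. By \eqref{eq:parallel} again,
$\pi(V-v,z)$ equals $\frac{2i-1}{n-1}$ for $v\in B$, and $\frac{2i}{n-1}$ for
$v\in B'$.
\end{proof}

\subsection{Writing digits}
Call a nonnegative integer \defn{sparse} if all its digits in base $20$ are $0$
or~$1$.

\begin{lemma}\label{l:digits}
For every $k\ge0$ and every sparse $m<20^k$, there is a fork $P$ with exactly
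$6k+19$ elements and a maximal element $x$ such that
\[
\pi(P,x)\,=\,\frac6{19}+\frac{7m}{20^k}\,.
\]
\end{lemma}

\begin{proof}
For $k=0$, take $C_6\oplus C_{13}$ and let $x$ be the top of~$C_6$.

For the inductive step, let $U$ be a fork with maximal elements $x,y$, let
$p=\pi(U,x)$, and let $\delta\in\{0,1\}$. Apply Lemma~\ref{l:brooms} with
$i=1+\delta$ and $j=2-\delta$, matching $y$ into $B$ and $x$ into~$B'$. Then
$\alpha=2+\delta-p$ and $\alpha+\beta=4$. The fork $W$ has six more elements than
$U$, and
\[
\pi(W,z)\,=\,\frac15\Big(2+2\delta-\frac{2+\delta-p}4\Big)
\,=\,\frac{6+7\delta+p}{20}\,.
\]
If $p=\frac6{19}+\frac{7m}{20^k}$, then this equals
$\frac6{19}+\frac{7(\delta\,20^k+m)}{20^{k+1}}$. In other words, we have
prefixed the digit $\delta$ to~$m$.
\end{proof}

\subsection{Adding and dividing}
Fix $\eta:=10^{-5}$. A pair of positive integers is \defn{balanced} if the larger
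is at most $1+\eta$ times the smaller.

\begin{lemma}\label{l:balanced}
If $(a,b)$ is balanced, then $\kappa(a,b)\le228\,k+798$, where
$k=\lceil\log_{20}(a+b)\rceil$.
\end{lemma}

\begin{proof}
Let $N=20^k$, and let $m,m'\in\{0,\dots,N-1\}$, to be chosen below. Since every
digit is a sum of nineteen zeros and ones, we can write
\[
m=m_1+\dots+m_{19},\qquad m'=m_{20}+\dots+m_{38},
\]
with all $m_r<N$ sparse. Let $(P_r,x_r)$ be given by Lemma~\ref{l:digits} for
$m_r$, and let $U=P_1\oplus\dots\oplus P_{38}$. The summands have equal size, so
$\pi(U,x_r)=\frac1{38}\,\pi(P_r,x_r)$.

Apply Lemma~\ref{l:brooms} with $i=j=19$, matching $x_1,\dots,x_{19}$ into $B$
and $x_{20},\dots,x_{38}$ into~$B'$. We have
\[
\alpha\,=\,19+\frac1{38}\Big(6+\frac{7m}N\Big)\,=\,\frac7{38N}\,(104N+m),
\qquad
\beta\,=\,\frac7{38N}\,(104N+m').
\]
Thus, for any integers $A=104N+m$ and $A'=104N+m'$ in $[104N,105N)$, we obtain a
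fork $W$ with $38(6k+19)+76=228k+798$ elements and
\begin{equation}\label{eq:ratio}
\pi(W,z)\,=\,\frac1{75}\Big(38-\frac A{A+A'}\Big).
\end{equation}

It remains to choose $A$ and $A'$. Put $\theta:=38-\frac{75a}{a+b}$. Since
$(a,b)$ is balanced,
\[
\big|\theta-\tfrac12\big|\,=\,75\,\big|\tfrac a{a+b}-\tfrac12\big|\,\le\,75\eta .
\]
Since $a+b\le N$, there is a multiple $D$ of $a+b$ with $|D-209N|\le N/2$. Then
$A:=\theta D$ and $A':=(1-\theta)D$ are integers, and each differs from $104.5N$
by at most $75\eta\cdot210N+N/4<N/2$. So both lie in $[104N,105N)$, and
\eqref{eq:ratio} gives $\pi(W,z)=\frac{38-\theta}{75}=\frac a{a+b}$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}
We use the Euclidean step of Kravitz and Sah \cite{KS21}. Given a fork $P$ with
maximal elements $x,y$, add an element $v$ above everything except~$x$. The
result is a fork $W$ with maximal elements $x,v$, in which $e(W-x)=e(P-x)$ and
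$e(W-v)=e(P-x)+e(P-y)$. Hence
\begin{equation}\label{eq:euclid}
\kappa(a,a+b)\,\le\,\kappa(a,b)+1 .
\end{equation}

Start with the pair $(c,d-c)$. While the pair is not balanced, subtract the
smaller entry from the larger. The entries stay positive and their sum
decreases, so we stop at a balanced pair with sum at most~$d$.

To count the steps, let $t$ be the ratio of the larger entry to the smaller, and
let $t_0$ be its initial value. A step is made only when $t>1+\eta$, so it
replaces $t$ by
\[
\max\Big\{t-1,\frac1{t-1}\Big\}\,\le\,\max\Big\{t-1,\frac1\eta\Big\}.
\]
After the first $\lceil t_0\rceil$ steps, therefore, $t$ never exceeds $1/\eta$.
Each later step divides the sum of the entries by $1+1/t\ge1+\eta$. So there are
at most $t_0+1+\log_{1+\eta}d$ steps in total. Finally,
$t_0+1=\max\{\frac dc,\frac d{d-c}\}$. By \eqref{eq:euclid} and
Lemma~\ref{l:balanced},
\[
\nu(c,d)\,\le\,\kappa(c,d-c)\,\le\,
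\max\Big\{\frac dc\,,\frac d{d-c}\Big\}+\log_{1+\eta}d
+228\,\lceil\log_{20}d\rceil+798 .
\]
Since $d\ge2$, the last three terms are $O(\log d)$. \qed

\subsection{Proof of Proposition~\ref{p:lower}}
Let $|P|=n$ and $\rho(P,x)=d/c>1$. Then $d/c$ is the average number of ways to
insert $x$ into a linear extension of $P-x$. Hence $n\ge d/c$, and some element
of $P$ is incomparable to~$x$.

Suppose that $r$ linear extensions of $P-x$ admit exactly one insertion, and that
$f$ admit more. Take $L$ of the first kind and insert~$x$. The neighbors of $x$
in this listing are comparable to~$x$. Let $w$ be a nearest element that is
incomparable to $x$, and suppose that $w$ comes after $x$; the other case is
symmetric. All elements between $x$ and $w$ lie above $x$, so none lies
below~$w$. We may therefore move $w$ to the position just after~$x$.

Deleting $x$ now leaves a linear extension $L'$ of $P-x$ that admits exactly two
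insertions, one on each side of~$w$. So $L'$ determines $w$, and $L$ arises from
$L'$ by moving $w$ to one of $n-2$ other positions. This gives $r\le(n-2)f$, and
\[
\frac dc\,\ge\,\frac{r+2f}{r+f}\,\ge\,1+\frac1{n-1}\,.
\]
Equivalently, $n\ge d/(d-c)$. \qed

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}
Filling an interval with a sum of Cantor sets is an old idea, which Hall
\cite{Hall47} applied to continued fractions with bounded quotients. Bourgain
\cite{Bou12} proved a much harder analogue for rational numbers. Chan,
Kontorovich and Pak \cite{CKP25} used Bourgain's theorem to obtain a bound of the
same shape as Theorem~\ref{t:main}, up to a constant factor, for effective
resistances in planar graphs. They explain in \cite[\S4.2]{CKP25} that their
method does not carry over to posets, because the flip-flop construction adds
only two numbers. Lemma~\ref{l:brooms} adds any number of them. Moreover, the
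Cantor set in Lemma~\ref{l:digits} is generated by affine maps, so the required
fact about sums is a triviality about digits.

\subsection{}
We have not tried to make the constants small. Our posets have width at most
$114$, since an antichain that meets both parts of a matched sum has two
elements. A poset of width $w$ with $n$ elements has at most $w^n$ linear
extensions. So for coprime $c$ and $d$, the term $\log d$ cannot be avoided in
bounded width. Without a restriction on the width, the inequality $e(P)\le n!$
gives only $\nu(c,d)=\Omega(\log d/\log\log d)$. Can the error term in
Theorem~\ref{t:main} be made $o(\log d)$?

\subsection{}
As in \cite{CP24b}, we prescribe only the ratio $e(P)/e(P-x)$, and the two counts
may have a large common factor. In particular, our argument gives no new bound
for posets with exactly $n$ linear extensions. It also neither uses nor reproves
the constructions for generalized continued fractions in
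\cite[Thms~1.10 and~1.13]{CP24b}. It would be interesting to know whether digit
expansions can give $e(P)=n$ with $O(\log n)$ elements, without appeal to
Zaremba's conjecture.

\begin{thebibliography}{CKP25}

\bibitem[Bou12]{Bou12}
J.~Bourgain, Partial quotients and representation of rational numbers,
\emph{C.~R. Math. Acad. Sci. Paris} \textbf{350} (2012), 727--730.

\bibitem[CKP25]{CKP25}
S.~H.~Chan, A.~Kontorovich and I.~Pak, Effective resistance in planar graphs and
continued fractions, preprint (2025), \texttt{arXiv:2505.19168}.

\bibitem[CP24a]{CP24a}
S.~H.~Chan and I.~Pak, Equality cases of the Alexandrov--Fenchel inequality are
not in the polynomial hierarchy, \texttt{arXiv:2309.05764}.

\bibitem[CP24b]{CP24b}
S.~H.~Chan and I.~Pak, Linear extensions and continued fractions,
\emph{European J. Combin.} \textbf{122} (2024), Paper No.~104018;
\texttt{arXiv:2401.09723}.

\bibitem[CP25]{CP25}
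S.~H.~Chan and I.~Pak, Linear extensions of finite posets,
\emph{EMS Surv. Math. Sci.} (2025); \texttt{arXiv:2311.02743}.

\bibitem[Gho26]{Gho26}
M.~Ghodsi, An overlap construction for relative linear extension ratios,
preprint (2026), \texttt{arXiv:2607.10084}.

\bibitem[Hall47]{Hall47}
M.~Hall, Jr., On the sum and product of continued fractions,
\emph{Ann. of Math.} \textbf{48} (1947), 966--993.

\bibitem[KS21]{KS21}
N.~Kravitz and A.~Sah, Linear extension numbers of $n$-element posets,
\emph{Order} \textbf{38} (2021), 49--66.

\bibitem[Ruk11]{Ruk11}
M.~G.~Rukavishnikova, The law of large numbers for the sum of the partial
quotients of a rational number with fixed denominator,
\emph{Math. Notes} \textbf{90} (2011), 418--430.

\bibitem[Shk26]{Shk26}
I.~D.~Shkredov, On some results of Korobov and Larcher and Zaremba's conjecture,
preprint (2026), \texttt{arXiv:2603.14116}.

\bibitem[Ten09]{Ten09}
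B.~E.~Tenner, Optimizing linear extensions, preprint (2009),
\texttt{arXiv:0905.1688}.

\end{thebibliography}

\end{document}
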